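# Limit theorems for non-linear functionals of stationary Gaussian fields: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical limit theorems for non-linear functionals of a stationary Gaussian field assume that a power of the covariance is summable, or that the covariance is regularly varying. We work without these assumptions. For vector valued fields we give a necessary and sufficient spectral condition for the central limit theorem, and we show that every limit is a sum of Wiener–Itô integrals with respect to a vector valued random spectral measure. For scalar sequences we prove the converse of the Dobrushin–Major–Taqqu theorem in every order.

## 1. Introduction and results

Let $\mathbb L$ be $\mathbb Z^\nu$ or $\mathbb R^\nu$. In the second case, sums over $\mathbb L$ are integrals. We write $|p|$ for the maximum norm, and $|C|$ for the counting or Lebesgue measure of $C$. A *box* is a product of bounded half-open intervals.

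Let $X(p)$, $p\in\mathbb L$, be a centred stationary Gaussian field in $\mathbb R^d$ with continuous covariance $R(p)=EX(0)X(p)^T$, normalized by $R(0)=I$. Let $\mathfrak h$ be its Gaussian Hilbert space and $U_p$ the shift. Identify $\mathbb R^d$ with the span of the coordinates of $X(0)$. If $H(X(0))$ is centred and square integrable, then
$$H(X(p))=\sum_{q\ge1}I_q(U_p^{\otimes q}c_q),$$
where the $c_q\in(\mathbb R^d)^{\otimes q}$ are symmetric and $EI_q(f)^2=q!\|f\|^2$. The least $q$ with $c_q\neq0$ is the Hermite rank. For $d=1$ we write $\rho=R$, so that $H=\sum c_qH_q$, and $G$ denotes the spectral measure. Put
$$S(C)=\sum_{p\in C}H(X(p)),\qquad B_N=[0,N)^\nu,\qquad S_N=S(B_N),\qquad \sigma_N^2=ES_N^2 .$$
We assume $\sigma_N>0$ for large $N$.

Major [M2] states the basic problem: when does $S_N$ satisfy the central limit theorem, and when do new limits appear?

### Previous results

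- Breuer and Major [BM] proved the central limit theorem when $\sum|\rho|^m<\infty$, where $m$ is the Hermite rank. Arcones [Ar] extended it to vector fields.
- Dobrushin and Major [DM] and Taqqu [T] obtained Hermite processes when $\rho(n)\sim n^{-\alpha}L(n)$ and $m\alpha<1$. Major [M2, M3] proved the vector valued version.
- Maini and Nourdin [MN] showed that long memory is compatible with Gaussian limits. For isotropic fields with $\nu\ge2$, their sufficient condition is $\int|x|^{-\nu/m}G(dx)<\infty$. They leave out odd ranks $m\geq3$. Another special family of covariances is treated in [LMNP].
- The fourth moment theorem [NP] characterizes normal convergence within one chaos by contraction norms, which here are sums over four points. Limits of general Gaussian polynomials, without stationarity, are described in [HMP, As].

Gass [Ga, §1.1] notes that a spectral condition unifying the central and non-central cases is missing, and suggests studying contractions spectrally. He also raises the question whether the singularity of $G$ at zero alone decides between the two cases. To my knowledge, no converse to the Dobrushin–Major–Taqqu theorem was known either.

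### The central limit theorem

Theorems 1 and 2 use two hypotheses.

**(A)** For some integer $m$, either $H$ is a polynomial of degree at most $m$, or $R(p)\to0$ and $N^\nu\sum_{|p|<N}\|R(p)\|^m=O(\sigma_N^2)$. Here $\|\cdot\|$ is the operator norm.

**(V)** Thin boxes carry little variance. Precisely, $\omega(1)<\infty$ and $\omega(0+)=0$, where
$$\omega(\varepsilon)=\limsup_N\ \sup\{\|S(C)\|_2/\sigma_N:\ C\subset B_N\text{ a box},\ |C|\le\varepsilon N^\nu\}.$$

Both hold in the theorems of [BM, Ar, DM, T, M3] when the limit is non-degenerate, by (2.1) below. For $\nu=1$, (V) holds whenever $\sigma_N$ is regularly varying with positive index.

Define the Fejér means
$$F_{r,N}(\lambda)=N^{-\nu}\sum_{a,b\in B_N}e^{-i\lambda\cdot(a-b)}R(a-b)^{\otimes r}.$$

**Theorem 1.** *Assume (A) and (V). Then $S_N/\sigma_N\Rightarrow N(0,1)$ if and only if, for all $1\le r<q\le m$,*
$$\sup_\lambda\ \big\langle c_q,\ \big(F_{r,N}(\lambda)\otimes F_{q-r,N}(-\lambda)\big)c_q\big\rangle=o(\sigma_N^2).\tag{R}$$

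This is a Lindeberg condition in frequency: no pair of opposite frequencies may carry a positive fraction of the variance. For scalar fields it becomes explicit. Let $\|\rho\|_{s,N}^s$ be the average of $|\rho(p)|^s$ over $|p|<N$.

**Corollary.** *Let $d=1$. In (a) and (b), assume only that $\rho(p)\to0$ and that $H$ has Hermite rank $m\ge2$.*

*(a) If $m\ge4$ is even, or if $\rho\ge0$, the central limit theorem holds if and only if $\|\rho\|_{1,N}=o(\|\rho\|_{m,N})$.*

*(b) If $m=2$, it holds if and only if $\sup_\lambda F_{1,N}(\lambda)=o(N^\nu\|\rho\|_{2,N})$.*

*(c) For isotropic fields on $\mathbb R^\nu$, $\nu\ge2$, satisfying (A) and (V), it suffices to check (R) at $\lambda=0$.*

*(d) For Hermite rank 3, the condition of [MN] does not imply the central limit theorem. Moreover, even for isotropic fields, the singularity of $G$ at zero does not decide whether that theorem holds.*

### All limits

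**Theorem 2.** *Assume (A) and (V). Consider the fields $S(NB)/\sigma_N$, indexed by boxes $B\subset\mathbb R^\nu$. Every subsequence has a further subsequence along which their finite dimensional distributions converge. Every limit has the form*
$$\sum_{k=1}^m\ \sum_{j_1,\dots,j_k}\int\hat 1_B(x_1+\dots+x_k)\,h_{j_1\dots j_k}(x_1,\dots,x_k)\,Z_{j_1}(dx_1)\cdots Z_{j_k}(dx_k).$$
*Here $\hat1_B(s)=\int_Be^{it\cdot s}dt$, the $Z_j$ are countably many independent Gaussian random spectral measures on $\mathbb R^\nu$, the kernels $h$ do not depend on $B$, and the series converges in $L^2$.*

If the spectral measures have atoms, the integrals are understood as the Wick integrals $I_k$. Thus the integrals of [M2], with countably many coordinates, describe every limit.

### The converse of the Dobrushin–Major–Taqqu theorem

Let $m\ge2$ and $0<\alpha<1/m$. The measure
$$G_0(dx)=\frac{|x|^{\alpha-1}dx}{2\Gamma(\alpha)\cos(\pi\alpha/2)}$$
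has Fourier transform $|t|^{-\alpha}$. For $k\le m$, the Hermite process of order $k$, indexed by intervals $J$, is
$$Y_k(J)=\int\hat1_J(x_1+\dots+x_k)\,Z_{G_0}(dx_1)\cdots Z_{G_0}(dx_k).$$
Write $Y_k(t)=Y_k([0,t))$, $\kappa=G_0([-1,1])$ and $v=EY_m(1)^2$.

**Theorem 3.** *Let $\mathbb L=\mathbb Z$, $d=1$ and $H=H_m$, with no assumption on $\rho$. The following are equivalent.*

*(i) For some $A_N>0$, $A_N^{-1}S_{\lfloor Nt\rfloor}\to Y_m(t)$ in finite dimensional distributions.*

*(ii) For some slowly varying $L$ and some $\theta\in\{0,\pi\}$, with $\theta=0$ if $m$ is odd,*
$$G([\theta-\tfrac1N,\theta+\tfrac1N])\sim\kappa N^{-\alpha}L(N),\qquad \sigma_N^2\sim vN^{2-m\alpha}L(N)^m.$$

*For even $m$ they are also equivalent to each of the following.*

*(iii) For some slowly varying $L$ and some $\theta\in\{0,\pi\}$,*
$$\sum_{n=1}^N\big|\rho(n)-\cos(\theta n)\,n^{-\alpha}L(n)\big|^m=o\big(N^{1-m\alpha}L(N)^m\big).$$

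*(iv) $\sigma_N^2$ is regularly varying with index $2-m\alpha$, and $ES_N^4/\sigma_N^4\to EY_m(1)^4/v^2$.*

*For even $m$, the regular variation in (iv) alone gives $\limsup ES_N^4/\sigma_N^4\le EY_m(1)^4/v^2$. If $m$ is even and $\rho(n)\to0$, then (i) and (iii) are equivalent for every square integrable $H$ of rank $m$ with $c_m>0$.*

So in even order the classical hypothesis is necessary, up to the sign $(-1)^n$ and an error that is small in $m$-th mean. The Hermite limit is also characterized by maximal kurtosis, as the normal limit is by minimal kurtosis.

I do not determine which fields in Theorem 2 occur for a given $H$, and Theorem 3 is proved only for scalar sequences.

## 2. A Gaussian space containing all limits

We use three standard facts.

**(F1)** On chaoses of bounded order, all $L^p$ norms with $p<\infty$ are equivalent. Hence convergence in law implies convergence of moments [J, Chapters 5–6].

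**(F2)** Finitely many multiple integrals $I_q(f_N)$ of fixed orders are asymptotically jointly normal if their covariances converge and $\|f_N\otimes_rf_N\|\to0$ for $1\le r<q$ [NP, PT].

**(F3)** A centred normal variable in a finite sum of chaoses lies in the first chaos. This follows from the tail bounds in [J, Theorem 6.12].

For $f\in\mathfrak h^{\otimes q}$, let $\|f\|_{(r)}$ be its operator norm as a map $\mathfrak h^{\otimes r}\to\mathfrak h^{\otimes(q-r)}$. We complexify when needed. Note that $\|f\otimes_rf\|\le\|f\|_{(r)}\|f\|$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Consider $L^2$-bounded sequences of random variables, with inner product $\lim_{\mathcal U}E\xi_N\eta_N$, modulo null sequences. They form a Hilbert space. The joint law of finitely many elements is the $\mathcal U$-limit of their joint laws.

Let $\mathcal A_q$ be the subspace of sequences in the $q$-th chaos. By (F1), the algebraic sum $\mathcal A=\sum_{q\ge0}\mathcal A_q$ is an algebra, and multiplication is continuous in bounded order. For $q\ge1$ put
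$$P_q=\{(I_q(f_N))\in\mathcal A_q:\ \lim_{\mathcal U}\|f_N\|_{(r)}=0\text{ for }1\le r<q\}.$$
Let $W$ be an isonormal process on the Hilbert sum $P=\bigoplus P_q$, with multiple integrals $I_k^W$. The next lemma is an ultrafilter form of results in [HMP, As].

**Lemma 1.** *The map $g\mapsto W(g)$ extends to a unitary map of $\bar{\mathcal A}$ onto $L^2(\sigma(W))$ that preserves joint laws and products in $\mathcal A$. It maps $\mathcal A_q$ onto the closed span of the Wick products $:\!W(g_1)\cdots W(g_k)\!:$ with $g_i\in P_{q_i}$ and $\sum q_i=q$.*

*Proof.* By (F2), $P$ is a Gaussian family. By (F1), the map extends to polynomials in elements of the $P_q$, preserving laws and norms.

Give $P_q$ weight $q$. We claim that polynomials of weight at most $q$ are dense in $\mathcal A_0+\dots+\mathcal A_q$. By the definition of the operator norm, $P_q$ is the orthogonal complement in $\mathcal A_q$ of the Wick products of elements of $\mathcal A_r$ and $\mathcal A_{q-r}$, $1\le r<q$. Such a Wick product is the ordinary product minus terms of lower order. The claim follows by induction.

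Wick monomials in $W$ of different weights are orthogonal, which gives the last assertion. ∎

We identify the two spaces from now on.

Let $\Gamma$ be the group of sequences $p=(p_N)$ in $\mathbb L$ with $p_N=O(N)$, and put $\bar p=\lim_{\mathcal U}p_N/N$. Shifting the $N$-th term by $p_N$ defines an isometric automorphism $U_p$ of $\mathcal A$ that preserves each $P_q$. Therefore $U_pI_k^W(g)=I_k^W(U_p^{\otimes k}g)$.

Now put
$$f_q(C)=\sum_{p\in C}U_p^{\otimes q}c_q,\qquad a_s=a_s(N)=\sum_{|p|<N}\|R(p)\|^s.$$
For $C\subset B_N$ we have
$$\|f_q(C)\|^2\le\|c_q\|^2|C|\,a_q,\qquad \|f_q(C)\|_{(r)}^2\le\|c_q\|^2a_ra_{q-r}.\tag{2.1}$$
The first bound is immediate. For the second, let $L_r$ map a function $z:C\to(\mathbb R^d)^{\otimes r}$ to $\sum_pU_p^{\otimes r}z(p)$. The operator $L_r^*L_r$ has blocks $R(p'-p)^{\otimes r}$, so $\|L_r\|^2\le a_r$ by Schur's test. Also $f_q(C)=L_{q-r}(1\otimes c_q)L_r^*$, which proves the bound.

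Assume (A) and (V), and let $\Phi(B)$ be the class of $S(NB)/\sigma_N$. By (V), $\Phi(B)$ is well defined, additive in $B$ and continuous in the corners of $B$, and
$$U_p\Phi(B)=\Phi(B+\bar p).\tag{2.2}$$

**Lemma 2.** *Assume (A) and (V). Then $\Phi(B)=\sum_{k=1}^mI_k^W(g_k(B))$ with symmetric $g_k(B)\in P^{\otimes k}$. Moreover, $S_N/\sigma_N\Rightarrow N(0,1)$ if and only if*
$$\|f_q(B_N)\|_{(r)}=o(\sigma_N)\qquad\text{for }1\le r<q\le m.\tag{2.3}$$

*Proof.* For polynomial $H$, the first assertion follows from Lemma 1. In the other case of (A), we may cut and translate $B$, and so assume $B\subset[0,1)^\nu$. Since $\|R\|\le1$, (2.1) shows that the chaos expansion of $S(NB)/\sigma_N$ converges uniformly in $N$. Thus $\Phi(B)\in\bar{\mathcal A}$.

For $q>m$ we have $a_ra_{q-r}=o(N^\nu a_m)$. Indeed, if $a_m\to\infty$, Hölder's inequality and $R\to0$ give $a_ra_{q-r}\le(2N)^\nu a_q=o(N^\nu a_m)$. If $a_m$ is bounded, Hölder's inequality outside a large fixed box gives $a_r=o(N^{\nu(1-r/q)})$, and likewise for $a_{q-r}$.

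By (2.1), the components of $\Phi(B)$ of order $q>m$ therefore lie in $P_q$. This proves the first assertion.

The variable $\Phi([0,1)^\nu)$ has variance one. By (F3), it is normal exactly when it lies in $P$, that is, when (2.3) holds along $\mathcal U$. Since $\mathcal U$ is arbitrary, the second assertion follows. ∎

## 3. Proof of Theorem 1 and the Corollary

Fix $r<q$. We show that (2.3) is equivalent to (R).

Let $\Lambda(du,du')$ be the spectral measure of $c_q$ under the unitary group $U_a^{\otimes r}\otimes U_b^{\otimes(q-r)}$, $a,b\in\mathbb L$. Frequencies are taken modulo $2\pi$ when $\mathbb L=\mathbb Z^\nu$. Put $D_N(s)=\sum_{p\in B_N}e^{ip\cdot s}$ and
$$\Theta_N(\lambda)=N^{-\nu}\sum_{a,b\in B_N}e^{-i\lambda\cdot(a-b)}\big(U_a^{\otimes r}\otimes U_b^{\otimes(q-r)}\big)c_q .$$
The inner product in (R) equals
$$\|\Theta_N(\lambda)\|^2=N^{-2\nu}\int|D_N(u-\lambda)|^2|D_N(u'+\lambda)|^2\,d\Lambda.\tag{3.1}$$
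We use the elementary bounds
$$|D_M(s)|\ge(2M/\pi)^\nu\ \text{ if }|s|\le\pi/M,\qquad |D_M(s)|\le M^\nu/2\ \text{ if }|s|\ge2\pi/M.\tag{3.2}$$
Below, $0<\varepsilon<1$ and $M=\lfloor\varepsilon N\rfloor$. By (V), $\sigma_{N'}=O(\sigma_N)$ uniformly for $N'\le N$.

**(2.3) implies (R).** Any box $C\subset B_N$ is a disjoint union of at most $(2/\varepsilon)^\nu$ translates of $B_M$ and $\nu$ boxes of volume at most $\varepsilon N^\nu$. Hence
$$\limsup_N\ \sup_C\|f_q(C)\|_{(r)}/\sigma_N\le\nu\,\omega(\varepsilon).$$
Letting $\varepsilon\to0$ shows that the left side is zero.

Grouping terms by $n=a-b$ gives
$$\Theta_N(\lambda)=N^{-\nu}\sum_{|n|<N}e^{-i\lambda\cdot n}(U_n^{\otimes r}\otimes1)\,f_q\big(B_N\cap(B_N-n)\big).$$
So $\sup_\lambda\|\Theta_N(\lambda)\|_{(r)}=o(\sigma_N)$.

By its definition, $\Theta_N(\lambda)$ is the image of $c_q$ under a tensor product of two operators. It therefore has rank at most $d^r$, and $\|\Theta_N(\lambda)\|^2\le d^r\|\Theta_N(\lambda)\|_{(r)}^2$. This proves (R).

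**(R) implies (2.3).** The tensor $f=f_q(B_N)$ has spectral measure $|D_N(u+u')|^2\Lambda$. Partition frequency space into cubes of side $2\pi/M$. Call a pair of cubes $(E,E')$ *close* if $E\times E'$ meets $\{|u+u'|<2\pi/M\}$. Let $f_{E,E'}$ be the spectral projection of $f$ on $E\times E'$, and let $f'$ be the sum of these over close pairs.

By (3.2), the average of $|e^{ip\cdot s}-1|^2$ over $p\in B_M$ is at least 1 when $|s|\ge2\pi/M$. Consequently
$$\|f-f'\|\le\sup_{p\in B_M}\|f_q(B_N+p)-f_q(B_N)\|\le(2\nu\,\omega(\varepsilon)+o(1))\sigma_N.\tag{3.3}$$

Each cube is close to boundedly many others. So $f'$ is a block operator with boundedly many blocks in each row and column, and
$$\|f'\|_{(r)}^2\le C_\nu\sup_{\text{close}}\|f_{E,E'}\|^2\le C_\nu N^{2\nu}\sup_{\text{close}}\Lambda(E\times E').\tag{3.4}$$

Put $M'=\lfloor M/4\rfloor$. For a close pair there is $\lambda$ such that $|u-\lambda|\le\pi/M'$ and $|u'+\lambda|\le\pi/M'$ on $E\times E'$. By (3.1), (3.2) and (R),
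$$N^{2\nu}\Lambda(E\times E')\le C_\varepsilon\sup_\lambda\|\Theta_{M'}(\lambda)\|^2=o(\sigma_N^2).$$
Combine this with (3.3) and (3.4), and let $\varepsilon\to0$. ∎

**Proof of the Corollary, (a) and (b).** Always $0\le F_{r,N}(\lambda)\le a_r$. If $\rho^r\ge0$, then
$$a_r\le2^\nu F_{r,2N}(0)\le4^\nu F_{r,N}(0).$$
The last step is the triangle inequality for the $2^\nu$ cubes that make up $B_{2N}$.

Since $\rho^m\ge0$, this and (2.1) give $\sigma_N^2\asymp N^\nu a_m\asymp N^{2\nu}\|\rho\|_{m,N}^m$. They also give (A) and (V). Only $q=m$ occurs in (R), and for $m=2$ we obtain (b).

If $\|\rho\|_{1,N}=o(\|\rho\|_{m,N})$, interpolation gives $\|\rho\|_{r,N}=o(\|\rho\|_{m,N})$ for all $r<m$. This implies (R). Conversely, take $\lambda=0$ in (R), with $r=2$ if $m\ge4$ is even and $r=1$ if $\rho\ge0$. Then
$$\|\rho\|_{1,N}^m\le\|\rho\|_{r,N}^r\|\rho\|_{m-r,N}^{m-r}=o(\|\rho\|_{m,N}^m).$$

**(c).** We need only show that (3.4) is $o(\sigma_N^2)$. Fix a large $K$. If $E$ meets $\{|u|\le K/N\}$, use (3.1) at $\lambda=0$, with a smaller $M'$ that is still proportional to $N$.

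Otherwise $E\times E'$ has at least $c_\varepsilon K$ disjoint rotated copies. They have equal $\Lambda$-measure and lie in $\{|u+u'|\le C_\varepsilon/N\}$. By (3.2) and (V), this set has measure at most $C'_\varepsilon\sigma_N^2N^{-2\nu}$. Let $K\to\infty$.

**(d).** On $\mathbb R^2$ let $j(p)=J_0(\|p\|_2)$, with $J_0$ the Bessel function, and let $g(p)=(1+\|p\|_2^2)^{-\beta/2}$ with $2/3<\beta<1$. Take $\rho=(j+g)/2$ and $H=H_3+H_4$.

The spectral measure of $j$ is uniform on the unit circle. That of $g$ gives mass $O(\varepsilon^\beta)$ to the $\varepsilon$-ball. So $\int|x|^{-2/3}dG<\infty$.

We have $|\rho^3-j^3/8|+\rho^4=O(|p|^{-1-\beta})$. The spectral density of $j^2$ is proportional to $\|x\|_2^{-1}(4-\|x\|_2^2)^{-1/2}$ on $\|x\|_2<2$, so it is bounded near the unit circle. Hence the spectral density of $j^3$ is bounded near zero. Away from zero, $|\hat1_C|^2=O(N^2)$ for boxes $C\subset B_N$. Therefore
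$$ES(C)^2=O(|C|N^{1-\beta}+N^2).$$

All terms in the expansion of $(j+g)^3$ are positive definite, and the term $j^2g$ gives $\sigma_N^2\gtrsim N^{3-\beta}$. So (V) holds and $\sigma_N^2\asymp N^{3-\beta}$. But $F_{1,N}(0)\gtrsim N^{2-\beta}$ and $F_{2,N}(0)\gtrsim N$, so (R) fails.

For the covariance $g$ alone, the central limit theorem holds by [BM], since $g^3$ is integrable. The two spectral measures are proportional near zero. ∎

## 4. Proof of Theorem 2

A diagonal argument gives convergence along a subsequence for dyadic boxes, and (V) extends it to all boxes. Given a convergent subsequence, choose $\mathcal U$ containing it. The limit is then $\Phi$, and by Lemma 2 and (2.2),
$$U_p^{\otimes k}g_k(B)=g_k(B+\bar p).$$
The difficulty is that $U_p$ depends on more than $\bar p$. We need an action of $\mathbb R^\nu$.

**Step 1: a locally compact group.** Let $T_{k,B}=g_k(B)\otimes_{k-1}g_k(B)$. This is a positive compact operator on $P$, norm continuous in $B$. Let $\mathfrak p$ be the closed span of the eigenvectors with positive eigenvalue of all the $T_{k,B}$. Then $\mathfrak p$ is separable and $\Gamma$-invariant, and $g_k(B)\in\mathfrak p^{\otimes k}$.

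Give the orthogonal group $O(\mathfrak p)$ the strong topology. Let $\mathcal G$ be the closure of $\{(U_p|_{\mathfrak p},\bar p):p\in\Gamma\}$ in $O(\mathfrak p)\times\mathbb R^\nu$. It is an abelian group, and each $(O,t)\in\mathcal G$ satisfies
$$O^{\otimes k}g_k(B)=g_k(B+t),\qquad OT_{k,B}O^{-1}=T_{k,B+t}.$$

The projection $\pi:\mathcal G\to\mathbb R^\nu$ is onto. It is also proper. To see this, let $(O_n,t_n)\in\mathcal G$ with $t_n\to t$, and let $T_{k,B}e=\mu e$ with $\mu>0$. Then
$$O_ne=\mu^{-1}T_{k,B+t_n}O_ne=\mu^{-1}T_{k,B+t}O_ne+o(1),$$
so $(O_ne)$ is relatively compact. The same holds for $(O_n^{-1}e)$. Hence a subsequence of $O_n$ converges strongly to an orthogonal operator.

**Step 2: an action of $\mathbb R^\nu$.** By Step 1, $\mathcal G$ is a compactly generated locally compact abelian group. By the structure theorem [HR, Theorem 9.8], it is isomorphic to $\mathbb R^a\times\mathbb Z^b\times K$ with $K$ compact.

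We have $\pi(K)=0$, so the linear subspace $\pi(\mathbb R^a)$ has countable index in $\mathbb R^\nu$. It is therefore all of $\mathbb R^\nu$. A linear section of $\pi|_{\mathbb R^a}$ gives a strongly continuous orthogonal representation $V_t$ on $\mathfrak p$ such that
$$V_t^{\otimes k}g_k(B)=g_k(B+t).$$

**Step 3: the kernels.** Decompose $\mathfrak p$ into cyclic subspaces with generators $e_j$. The fields $W(V_te_j)$ are independent, stationary and Gaussian. Let $Z_j$ be their random spectral measures. A component of $g_k(B)$ is now a function $g(B;x_1,\dots,x_k)$. Translating $B$ by $t$ multiplies it by $e^{it\cdot s}$, where $s=x_1+\dots+x_k$.

Let $Q_n=[0,2^{-n})^\nu$. If $B$ is a finite disjoint union of cubes $Q_n+t$, then
$$g(B;x)=\Big(\sum_te^{it\cdot s}\Big)g(Q_n;x),\qquad \hat1_B(s)=\Big(\sum_te^{it\cdot s}\Big)\hat1_{Q_n}(s).$$
So the functions $h=g(Q_n;\cdot)/\hat1_{Q_n}(s)$, defined on $|s|<2^n$, are consistent in $n$. Moreover $g(B;\cdot)=\hat1_B(s)h$ almost everywhere for dyadic boxes. Continuity in $B$ extends this to all boxes. ∎

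## 5. Proof of Theorem 3

Given a slowly varying $L$, put
$$\delta_N=N^{-\alpha}L(N),\qquad G_N(\cdot)=G(\cdot/N)/\delta_N,\qquad K_{N,t}(s)=N^{-1}\sum_{0\le n<\lfloor Nt\rfloor}e^{ins/N}.$$
Then $K_{N,t}\to K_t:=\hat1_{[0,t)}$ locally uniformly.

If (i) holds, (F1) gives $\sigma^2_{\lfloor Nt\rfloor}/A_N^2\to vt^{2-m\alpha}$ and convergence of the fourth moments. Thus (i) implies (iv), for either parity. Under (i) or (iv) we define $L$ by $\sigma_N^2=vN^2\delta_N^m$. Throughout, we may take $A_N=N\delta_N^{m/2}$.

For even $m$, replacing $X(n)$ by $(-1)^nX(n)$ leaves $S_N$ unchanged and exchanges $\theta=0$ with $\theta=\pi$.

We use two lemmas of [DM]; see also [M1, Chapter 8].

**(D1)** Let $\mu_N$ be finite measures on $[-N\pi,N\pi]^k$ and $\mu$ a finite measure on $\mathbb R^k$. If $\int\exp(i\sum_j\lfloor Nt_j\rfloor x_j/N)\,d\mu_N\to\hat\mu(t_1,\dots,t_k)$ everywhere, then $\mu_N\to\mu$ weakly.

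**(D2)** Let non-atomic spectral measures $G_N$ converge vaguely to $G_0$, and let kernels $k_N$ converge locally uniformly to a continuous $k_0$. If the finite measures $|k_N|^2G_N^{\otimes m}$ are tight, the corresponding Wiener–Itô integrals converge in law.

**Lemma 3.** *Let $1\le k\le m$ and $t=1/k$. Suppose that, for all real $t_1,\dots,t_k$,*
$$\frac1{N^2\delta_N^k}\sum_{0\le a,b<\lfloor Nt\rfloor}\ \prod_{j=1}^k\rho(a-b+\lfloor Nt_j\rfloor)\to\int e^{i\sum t_jx_j}\big|K_t\big(\textstyle\sum x_j\big)\big|^2dG_0^{\otimes k}.\tag{5.1}$$
*Then $G([-1/N,1/N])\sim\kappa\delta_N$.*

*Proof.* By (D1), $|K_{N,t}(\sum x_j)|^2G_N^{\otimes k}\to|K_t(\sum x_j)|^2G_0^{\otimes k}$ weakly. Since $K_t$ has no zero on $[-k,k]$, it follows that $G_N([-1,1])^k\to\kappa^k$. ∎

### 5.1. (iii) implies (ii), and (ii) implies (i)

We may take $\theta=0$. Under (iii), $\rho(\lfloor Nx\rfloor)/\delta_N\to|x|^{-\alpha}$ in $L^m_{\rm loc}(\mathbb R)$. Here we use the following consequence of Karamata's theorem:
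$$\sum_{n\le N}n^{-m\alpha}|L(n)-L(N)|^m=o(N\delta_N^m).\tag{5.2}$$
This convergence gives the variance in (ii), and (5.1) with $k=1$. So (iii) implies (ii).

Now assume (ii). The rest is the argument of [DM]. By evenness and regular variation, $G_N\to G_0$ vaguely.

The measure $G$ has no atom. Otherwise $G^{*m}\ge cG^{*(m-2)}$, which would force $\sigma_N^2\gtrsim N^2\delta_N^{m-2}$.

By the variance condition, the total mass of $|K_{N,t}(\sum x_j)|^2G_N^{\otimes m}$ converges to that of its vague limit. These measures are therefore tight. Applying (D2) to linear combinations of the kernels gives (i).

### 5.2. Even order: the kurtosis bound, and (iv) implies (iii)

**Step 1: the kurtosis bound.** Assume only the regular variation in (iv). Let $\mu_N$ have mass $N^{-1}(\rho(n)/\delta_N)^m$ at $n/N$, $n\in\mathbb Z$. This measure is positive and even, and
$$\int\Big(\frac{\lfloor Nt\rfloor}N-|x|\Big)_+d\mu_N=\frac{\sigma^2_{\lfloor Nt\rfloor}}{m!A_N^2}\to\int(t-|x|)_+|x|^{-m\alpha}dx .$$
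Linear combinations of these tent functions approximate every even continuous function of compact support. Hence $\mu_N\to|x|^{-m\alpha}dx$ vaguely.

Put $s(n)=|n|^\alpha\rho(n)/L(N)$. Then, for every bounded interval $J$,
$$N^{-1}\sum_{n\in NJ}s(n)^m\to|J|.\tag{5.3}$$

Let $\operatorname{Av}$ denote the average over $n\in\{0,\dots,N-1\}^4$, and put $x=n/N$. Number the pairings $12|34$, $13|24$, $14|23$ by $l=1,2,3$. If the $l$-th pairing is $ij|i'j'$, set
$$y_l=\frac{\rho(n_i-n_j)\rho(n_{i'}-n_{j'})}{\delta_N^2},\qquad \xi_l=s(n_i-n_j)s(n_{i'}-n_{j'}),\qquad \gamma_l=|x_i-x_j|^{-\alpha}|x_{i'}-x_{j'}|^{-\alpha}.$$
The two pairs involve separate variables. So the measures on $[0,1]^4$ with masses $N^{-4}y_l^m$ and $N^{-4}\xi_l^m$ converge weakly to $\gamma_l^m\,dx$ and $dx$, respectively.

In an $m$-regular loopless multigraph on four vertices, opposite edges have equal multiplicities. With $C_{abc}=m!^4/(a!\,b!\,c!)^2$, the diagram formula therefore gives
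$$E(S_N/A_N)^4=\sum_{a+b+c=m}C_{abc}\operatorname{Av}[y_1^ay_2^by_3^c],\qquad EY_m(1)^4=\sum_{a+b+c=m}C_{abc}\int_{[0,1]^4}\gamma_1^a\gamma_2^b\gamma_3^c\,dx.$$

Let $\Omega_\eta$ be the set where $|x_i-x_j|\ge\eta$ for all $i\ne j$. We have $|y_1^ay_2^by_3^c|\le\sum_ly_l^m$. So the complement of $\Omega_\eta$ is negligible as $N\to\infty$ and then $\eta\to0$.

On $\Omega_\eta$, $y_l=\gamma_l\xi_l$, and $\gamma_l$ is continuous and at least 1. Since $m$ is even, the arithmetic–geometric mean inequality gives
$$\Delta_{abc}:=\frac{a\xi_1^m+b\xi_2^m+c\xi_3^m}m-\xi_1^a\xi_2^b\xi_3^c\ge0.$$
The weak convergence above now yields
$$E(S_N/A_N)^4=EY_m(1)^4-\sum C_{abc}\operatorname{Av}\big[1_{\Omega_\eta}\gamma_1^a\gamma_2^b\gamma_3^c\,\Delta_{abc}\big]+e_{N,\eta},$$
where $\lim_{\eta\to0}\limsup_N|e_{N,\eta}|=0$. This proves the kurtosis bound.

**Step 2: the case of equality.** Assume (iv). Each subtracted term is non-negative and increases as $\eta$ decreases. So it tends to zero for every fixed $\eta$.

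We have $\Delta_{1,0,m-1}\ge c|\xi_1-\xi_3|^m$ for some $c>0$. Indeed, by homogeneity it suffices to note that
$$(z+1)^m-z^m-mz^{m-1}=m(m-1)\int_0^1(1-t)(z+t)^{m-2}dt$$
is bounded below on $\mathbb R$ by a positive constant. The complement of $\Omega_\eta$ is again negligible, so $\operatorname{Av}|\xi_1-\xi_3|^m\to0$.

Apply this with a fixed multiple of $N$ in place of $N$, which changes $s$ only by a factor tending to 1. A change of variables gives, for every $K$,
$$N^{-3}\sum_{|i|,|j|,|w|\le KN}|s(i)s(j)-s(i+w)s(j-w)|^m\to0.\tag{5.4}$$

**Step 3: solving (5.4).** We use an averaging argument of the kind familiar from linearity testing. Let $\tau_us=s(\cdot+u)$. Errors are measured in $\ell^m$, with mass $1/N$ for each integer in each variable.

Compare both $s(i)s(j)$ and $s(i+u)s(j-u)$ with $s(i+w)s(j-w)$, and average over $0\le w<N$. By (5.4),
$$\tau_us\otimes\tau_{-u}s=s\otimes s+o(1)\quad\text{on }[0,2N)^2,$$
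uniformly over *all* integers $0\le u\le N$.

By (5.3), the norms of all four factors tend to $2^{1/m}$, uniformly in $u$. Apply a norming functional of $\tau_{-u}s$ in the second variable. This shows that $\tau_us$ is close to a real multiple of $s$. Comparing norms, we get signs $\chi_u=\pm1$ such that
$$\tau_us=\chi_us+o(1)\quad\text{on }[0,2N).$$
Applying this twice gives $\tau_{2u}s=s+o(1)$ on $[0,N)$. Likewise $\tau_{2u+1}s=\chi_1s+o(1)$ on $[0,N)$ for $2u\le N$.

So $\tilde s(n)=\chi_1^ns(n)$ satisfies $\tau_u\tilde s=\tilde s+o(1)$ on $[0,N)$, uniformly in $0\le u\le N$. Averaging over $u$ gives
$$N^{-2}\sum_{0\le i,j<N}|\tilde s(i)-\tilde s(j)|^m\to0.$$
Thus $\tilde s$ is within $o(1)$ of a constant. By (5.3), we may take this constant to be a sign $\chi'$. The vague convergence of $\mu_N$ controls the terms with $n/N$ near zero, and so
$$N^{-1}\sum_{1\le n<N}\big|\chi_1^n\rho(n)/\delta_N-\chi'(n/N)^{-\alpha}\big|^m\to0.$$

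Positive definiteness gives $\sum_{|n|<N}(1-|n|/N)\chi_1^n\rho(n)\ge0$. This forces $\chi'=1$ for large $N$. The sign $\chi_1$ may a priori depend on $N$. Comparing the last display for $N$ and $N+1$ at odd $n$ shows that it is eventually constant. With (5.2), this is (iii).

### 5.3. Odd order: (i) implies (ii)

Here $\rho^m$ may change sign, so the preceding inequality is not available. Instead we recover the underlying Gaussian process from the limit. The next lemma is a cubic analogue of the fact that the quadratic variation of a Hermite process produces a Rosenblatt variable [CTV].

**Lemma 4.** *Let $m$ be odd. There is $c>0$ with the following property. If an interval $J$ is divided into $n$ intervals $J_i$ of length $\ell=|J|/n$, then*
$$\ell^{(3m-1)\alpha/2-2}\sum_iY_m(J_i)^3\to c\,Y_1(J)\quad\text{in }L^2\text{ as }n\to\infty.$$

*Proof.* Put $\zeta_j=Y_m([j,j+1))$ and $\beta_j=Y_1([j,j+1))$. By the diagram formula, their joint moments are sums of positive integrals. A factor $\zeta_j$ or $\beta_j$ gives a vertex with $m$ legs or one leg, whose position is integrated over $[j,j+1)$. Legs of distinct vertices are paired, and each edge contributes $|x-y|^{-\alpha}$.

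Let $c$ be the sum of these integrals over all diagrams on three $m$-leg vertices in $[0,1)$ with exactly one leg left unpaired. Such diagrams exist, with edge multiplicities $\frac{m-1}2,\frac{m-1}2,\frac{m+1}2$. So $c>0$. All the three-vertex integrals, with any odd number of unpaired legs, are finite because $E\zeta_0^3\zeta_2^3<\infty$.

In $E\zeta_0^3\zeta_j^3$, an odd number of edges joins the two triples. Diagrams with one such edge contribute $(c^2+o(1))j^{-\alpha}$. The others contribute $O(j^{-3\alpha})$. Similarly,
$$E\zeta_0^3\beta_j\sim E\beta_0\zeta_j^3\sim cj^{-\alpha},\qquad E\beta_0\beta_j\sim j^{-\alpha}.$$
Hence the centred stationary sequence $\zeta_j^3-c\beta_j$ has covariance $o(j^{-\alpha})$. Its $n$-th partial sum therefore has norm $o(n^{1-\alpha/2})$.

The lemma follows from the joint self-similarity of $Y_m$ and $Y_1$, whose exponents are $1-m\alpha/2$ and $1-\alpha/2$. ∎

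Assume (i) and fix $\mathcal U$. Let $\Phi(J)\in\mathcal A_m$ now denote the class of $S(NJ)/A_N$. It has the law of $Y_m$, and (2.2) holds because $\sigma_N$ is regularly varying with positive index.

By Lemma 4, the normalized cubic sums formed from $\Phi$ are Cauchy in the complete space $\mathcal A_0+\dots+\mathcal A_{3m}$. Call their limit $c\Psi(J)$. Then $(\Psi,\Phi)$ has the law of $(Y_1,Y_m)$, and $U_p\Psi(J)=\Psi(J+\bar p)$.

Each $\Psi(J)$ is normal and lies in a finite sum of chaoses of $W$. By (F3), $\Psi(J)\in P$. So $\hat1_J\mapsto\Psi(J)$ extends to an isometry $\iota$ into $P$ from the real space of Hermitian functions in $L^2(G_0)$. It carries multiplication by $e^{i\bar px}$ to $U_p$.

The variable $Y_m(J)$ is an $L^2$ limit of Wick polynomials of order $m$ in $Y_1$. Since the joint laws agree,
$$\Phi([0,t))=I_m^W(g),\qquad g=\iota^{\otimes m}\big(K_t(x_1+\dots+x_m)\big).$$
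On the other hand, $\Phi([0,t))\in\mathcal A_m$. If $m$ positive integer weights sum to $m$, they all equal 1. Lemma 1 therefore gives $g\in P_1^{\otimes m}$.

Now $P_1$ consists of the classes of bounded sequences in $\mathfrak h$. Taking tensor products term by term embeds $P_1^{\otimes m}$ isometrically in the classes of bounded sequences in $\mathfrak h^{\otimes m}$. This embedding commutes with separate shifts of the $m$ factors. It also commutes with $I_m$, because a Wick product of first-chaos variables is the same polynomial on both sides. Hence it sends $g$ to the class of $A_N^{-1}f_m([0,\lfloor Nt\rfloor))$.

Take $p_j=(\lfloor Nt_j\rfloor)_N$, and compute $\langle(U_{p_1}\otimes\dots\otimes U_{p_m})g,g\rangle$ from each of the two descriptions of $g$. The result is (5.1) with $k=m$, as a limit along $\mathcal U$. Since $\mathcal U$ is arbitrary, it is an ordinary limit. Lemma 3 gives (ii).

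### 5.4. General functions of even rank

Let $\rho\to0$, and let $H$ have even rank $m$ with $c_m>0$. Write $S_N(H)$ for its sums, and keep $\sigma_N$ for the standard deviation of $S_N(H_m)$.

If $\sum\rho^m<\infty$, then [BM] gives non-degenerate normal limits for both $H$ and $H_m$. By convergence of types, (i) fails for both.

Otherwise $a_{m+1}=o(a_m)$ and $\sigma_N^2\asymp Na_m$. By (2.1),
$$\|S_N(H)-c_mS_N(H_m)\|_2=o(\sigma_N).$$
By (F1), every limit point of $S_N(H_m)/\sigma_N$ has variance one. So (i), for either function, forces $A_N\gtrsim\sigma_N$, and the difference above is negligible. Thus (i) holds for $H$ exactly when it holds for $H_m$. This completes the proof of Theorem 3. ∎
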